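\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\oM}{\overline{M}}
\newcommand{\og}{\overline{g}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Id}{Id}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Einstein Metrics and Boundary Conjugate Points]{Poincar\'e--Einstein Manifolds whose Only Conjugate Points Lie at Infinity}
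\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension at least four, and in no lower one, a non-trapping Poincar\'e--Einstein metric can have conjugate points at infinity while having none in the interior. Among all asymptotically hyperbolic metrics, those with this behavior form exactly the boundary of the set of simple metrics.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\oM$ is a compact connected manifold with boundary of dimension $n+1\geq2$, $M$ is its interior, and $\rho$ is a defining function for $\p M$. A smooth metric $g$ on $M$ is \emph{asymptotically hyperbolic (AH) of class $C^k$} if $\og=\rho^2g$ is a $C^k$ metric on $\oM$ with $|d\rho|_{\og}=1$ on $\p M$. When $k=\infty$ we speak of a \emph{smooth AH metric}. The conformal class of $\og|_{T\p M}$ is the \emph{conformal infinity} of $g$. An AH metric of class $C^2$ is \emph{Poincar\'e--Einstein} if $\Ric(g)=-ng$.

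We say that $g$ is \emph{non-trapping} if every geodesic leaves each compact set for good in both time directions. The endpoints of a geodesic are \emph{boundary conjugate points} if some non-trivial Jacobi field along it satisfies $|Y(t)|_g\to0$ as $t\to\pm\infty$. Conjugate points in the ordinary sense are called \emph{interior}. Eptaminitakis and Graham \cite{EG} proved that for each $n\geq1$ there are smooth non-trapping AH metrics which have conjugate points of the first kind but not of the second. Their examples are rotationally symmetric and contain a spherical cap of carefully tuned size. Our main result is that the Einstein equation does not rule out this behavior.

\begin{theorem}\label{thm:einstein}
For every $n\geq3$, the ball $\mathbb B^{n+1}$ carries a non-trapping Poincar\'e--Einstein metric, with smooth conformal infinity, that has boundary conjugate points and no interior conjugate points. In a suitable collar, this metric is a smooth AH metric if $n$ is odd, and is polyhomogeneous and of class $C^{n-1,\beta}$ for all $\beta<1$ if $n$ is even.
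\end{theorem}

The range of $n$ is optimal: for $n\leq2$ a Poincar\'e--Einstein metric has curvature $-1$, so it has no conjugate points of either kind. For even $n$ we do not obtain a $C^\infty$ compactification. In those dimensions the expansion of a Poincar\'e--Einstein metric generically contains a term $\rho^n\log\rho$ \cite{FG}, and we do not know whether there are examples in which it vanishes.

Boundary conjugate points enter the inverse problems studied by Graham, Guillarmou, Stefanov and Uhlmann \cite{GGSU}, who call an AH metric \emph{simple} if it is non-trapping and has no such points. Using a theorem of Knieper \cite{Kn}, they show that a simple metric has no interior conjugate points. Simplicity remains a standard hypothesis in this subject; see for instance \cite{HM}. Our second result describes exactly what is lost if one excludes only interior conjugate points. Give the smooth AH metrics on $\oM$ the $C^k(\oM)$ topology of $\og$, for any $2\leq k\leq\infty$. Let $\cN$ be the set of non-trapping metrics without interior conjugate points, let $\cS\subset\cN$ be the set of simple metrics, and put $\cB=\cN\setminus\cS$. The theorem of \cite{EG} says that $\cB\neq\emptyset$ on the ball.

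\begin{theorem}\label{thm:boundary}
Let $n\geq1$.
\begin{enumerate}
\item[(a)] $\cN$ is the closure of $\cS$, and $\cS$ is the interior of $\cN$. Hence $\cB=\p\cS=\p\cN$.
\item[(b)] If $g$ is simple and $U\subset M$ is open and nonempty, then $e^{2\phi}g\in\cB$ for some $\phi\in C_c^\infty(U)$.
\item[(c)] Every conformal class on $\Sp^n$ is the conformal infinity of a metric in $\cB$ on the ball.
\end{enumerate}
\end{theorem}

Part (a) has a counterpart on closed manifolds, with Anosov metrics in place of simple ones. There the statement about the interior, in the $C^2$ topology, is a theorem of Ruggiero \cite{Ru}. The statement about the closure is, for surfaces, a conjecture of Jane and Ruggiero \cite{JR}; see \cite{DV} for a recent discussion. Our proof uses the region near infinity and does not apply to closed manifolds.

The boundary conjugate points exhibited in \cite{EG} lie on radial geodesics. Our last result shows that they can occur on an open set of geodesics, with the largest possible multiplicity.

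\begin{theorem}\label{thm:lens}
For every $n\geq1$ there is an $O(n+1)$-invariant metric in $\cB$ on the ball, with curvature $-1$ outside a compact set, which has the following property. Every geodesic passing sufficiently near the origin joins antipodal boundary points and carries an $n$-dimensional space of Jacobi fields that tend to zero at both ends.
\end{theorem}

The construction in \cite{EG}, which builds on Gulliver's \cite{Gu}, controls the Jacobi fields along all geodesics of a particular metric. For Theorems \ref{thm:einstein} and \ref{thm:boundary} we avoid this by showing that any path from a simple metric to a metric with interior conjugate points passes through $\cB$. Theorem \ref{thm:einstein} then calls for such a path of Einstein metrics. In dimension four it is supplied by the metrics of Pedersen \cite{Pe}. In higher dimensions we take warped products of these with hyperbolic space. The warped products are Einstein, but their compactifications are only $C^{2,1}$. We prove that they are non-degenerate, and then deform the whole path to one with smooth conformal infinities by the method of Graham and Lee \cite{GL,Lee}.

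Section \ref{sec:simple} treats the index form and proves Theorem \ref{thm:boundary}. Section \ref{sec:metrics} introduces the Einstein metrics and settles the case $n=3$ of Theorem \ref{thm:einstein}. In Section \ref{sec:smooth} we reduce the remaining cases to Propositions \ref{prop:nondeg} and \ref{prop:approx} and then prove them. Theorem \ref{thm:lens} is proved in Section \ref{sec:lens}.

\section{The Boundary of the Set of Simple Metrics}\label{sec:simple}

\subsection{The Index Form}\label{sec:index}

Let $\cA$ be the set of AH metrics of class $C^2$, with the $C^2(\oM)$ topology of $\og$. In this subsection, and in its applications to Einstein metrics, $\cN$, $\cS$, $\cB$ denote the corresponding subsets of $\cA$. The inclusion $\cS\subset\cN$ is then taken as part of the definition of $\cS$.

The formulas for a conformal change of metric give $\Sec=-1+O(\rho)$ and $\nabla^2(\rho^{-1})=\rho^{-1}(g+O(\rho))$, where the errors are measured with $g$ and are locally uniform on $\cA$. So for each $g\in\cA$ there are a neighborhood $\cU$ and a small $\rho_0>0$ such that every metric $g'\in\cU$ satisfies
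\begin{equation}\label{eq:end}
\Sec_{g'}\leq-\tfrac12,\qquad \nabla_{g'}^2(\rho^{-1})\geq\tfrac12\rho^{-1}g'\qquad\text{on }\{\rho\leq\rho_0\}.
\end{equation}
Set $M_0=\{\rho\geq\rho_0\}$. By \eqref{eq:end}, once a geodesic has left $M_0$ it satisfies $\dot\rho<0$ and $\rho\to0$; in particular it does not return.

If $M$ is not simply connected, minimizing length in a non-trivial free homotopy class in the convex set $M_0$ produces a closed geodesic. Then $\cN$ is empty and Theorem \ref{thm:boundary} is vacuous. We therefore assume that $M$ is simply connected. In that case all geodesics of a metric without interior conjugate points are minimizing, so such a metric is automatically non-trapping.

For a unit speed geodesic $\gamma$, write $R(t)$ for the endomorphism $Y\mapsto R(Y,\dot\gamma)\dot\gamma$ of $\dot\gamma^\perp$. It is bounded in $t$. Define
\[
I_\gamma(Y)=\int_\R\big(|Y'|^2-\langle R(t)Y,Y\rangle\big)\,dt
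\]
for normal fields $Y$ in $H^1(\R)$.

On a ray $\{t\geq t_0\}$ contained in $\{\rho\leq\rho_0\}$ the same integral is coercive. It therefore has a unique minimizer with given $Y(t_0)$, which is a Jacobi field tending to zero. This is the only normal Jacobi field with that initial value which tends to zero, since $|Y|$ is convex for Jacobi fields on the ray. We call it the \emph{stable} field and define an endomorphism $Q$ by $Y'(t_0)=-QY(t_0)$. Integration by parts shows that $Q$ is symmetric and that the minimum equals $\langle QY(t_0),Y(t_0)\rangle$.

\begin{lemma}\label{lem:index}
A metric $g\in\cA$ lies in $\cN$ if and only if $I_\gamma\geq0$ for all $\gamma$. It lies in $\cS$ if and only if $I_\gamma(Y)>0$ for all $\gamma$ and all $Y\neq0$.
\end{lemma}

\begin{proof}
The first statement is Jacobi's criterion, since compactly supported fields are dense in $H^1$. Suppose that $g\in\cN$. If $I_\gamma(Y)=0$, then $Y$ minimizes $I_\gamma$, so it is a Jacobi field in $H^1$ and tends to zero at both ends. Conversely, a Jacobi field tending to zero at both ends is normal and is stable on both ends. It therefore lies in $H^1$, and integration by parts gives $I_\gamma(Y)=0$.
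\end{proof}

\begin{proposition}\label{prop:path}
$\cN$ is closed and $\cS$ is open in $\cA$. Consequently every continuous path in $\cA$ from a point of $\cS$ to a point outside $\cN$ meets $\cB$.
\end{proposition}

\begin{proof}
Geodesics, parallel frames and $R(t)$ depend continuously on the metric and the initial data, uniformly on bounded time intervals. So the inequality $I_\gamma(Y)<0$, for a compactly supported $Y$, persists under perturbation. Hence $\cN$ is closed.

Suppose that $g_j\to g\in\cS$ and $g_j\notin\cS$. We may assume $g_j\in\cU$. There are $g_j$-geodesics $\gamma_j$ and fields $Y_j\neq0$ with $I_{\gamma_j}(Y_j)\leq0$. By \eqref{eq:end}, $\gamma_j$ meets $M_0$, say at $t=0$. After passing to a subsequence, $\gamma_j$ converges to a $g$-geodesic $\gamma$. Choose $T$ with $\gamma(\pm T)\notin M_0$. For large $j$ we have $\gamma_j(\pm T)\notin M_0$, and hence $\gamma_j(t)\notin M_0$ for all $|t|\geq T$. Therefore
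\[
\int_\R|Y_j'|^2+\frac12\int_{|t|>T}|Y_j|^2\leq C\int_{-T}^T|Y_j|^2 .
\]
Normalize the last integral to be $1$, and regard the $Y_j$ as $\R^n$-valued by means of convergent parallel frames. A subsequence converges weakly in $H^1$ and locally uniformly to some $Y\neq0$. Weak lower semicontinuity for the derivative term and Fatou's lemma on $\{|t|>T\}$ give $I_\gamma(Y)\leq0$. This contradicts $g\in\cS$.

The last assertion follows because an interval is connected.
\end{proof}

\subsection{Deformation Near Infinity}

We next show that a conformal change in a thin shell near infinity moves the stable fields of all the relevant geodesics in the same direction.

\begin{proposition}\label{prop:deform}
Let $g\in\cN$ be a smooth AH metric. There is $\phi\in C_c^\infty(M)$ such that $g_s=e^{2s\phi}g$ is simple for all small $s>0$. If $g\in\cB$, then in addition $g_s\notin\cN$ for all small $s<0$.
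\end{proposition}

\begin{proof}
By \cite{GL} we can choose $\rho$ and a collar so that $g=\rho^{-2}(d\rho^2+h_\rho)$ on $\{\rho\leq\rho_0\}$, where $h_\rho$ is a smooth family of metrics on $\p M$. Fix $\psi\in C_c^\infty((0,1))$ with $\psi\geq0$ and $\psi\not\equiv0$. Let $\phi=\psi(\rho/\e)$, where $\e<\rho_0$ will be chosen below. For fixed $\e$ and small $|s|$ we have $g_s\in\cU$. Then $I_\gamma$ is positive definite for the $g_s$-geodesics that miss $M_0$, so we consider only those that meet it.

\emph{Step 1: the outgoing rays.} Let $y$ denote local coordinates on $\p M$ and $\eta$ the dual momenta. After leaving $M_0$, a geodesic can be parametrized by $\rho$, and Hamilton's equations become
\begin{equation}\label{eq:ham}
\frac{d}{d\rho}(y,\eta)=\frac{\rho}{\sqrt{e^{2s\phi}-\rho^2|\eta|^2_{h_\rho}}}\Big(-h_\rho^{-1}\eta,\ \tfrac12\p_y|\eta|^2_{h_\rho}\Big).
\end{equation}
Along a solution, the derivative of $|\eta|^2_{h_\rho}$ is $(\p_\rho h_\rho^{-1})(\eta,\eta)$. Since $|\eta|\leq\rho_0^{-1}$ at $\rho=\rho_0$, it follows that $|\eta|\leq C_0$ at $\rho=\e$, with $C_0$ independent of $\e$ and $s$.

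Substitute $\rho=\e\tau$, $0\leq\tau\leq1$, in \eqref{eq:ham}. For bounded $\eta$ the right side becomes $\e^2$ times a function smooth in $(\tau,y,\eta,s,\e)$, including at $\tau=0$ and $\e=0$. So the ray with data $(y,\eta)$ at $\rho=\e$ ends at the boundary point
\[
y_\infty=y+\e^2\mu(s)h_0^{-1}\eta+O(\e^3),\qquad \mu(s)=\int_0^1\tau e^{-s\psi(\tau)}\,d\tau .
\]
The remainder is $\e^3$ times a smooth function of $(y,\eta,s,\e)$.

Variations $(\delta y,\delta\eta)$ of the data at $\rho=\e$ correspond bijectively to normal Jacobi fields $Y$ along the ray. If $\delta y_\infty=0$, then $\delta y(\rho)=O(\rho^2)$ by \eqref{eq:ham}, so $|Y|=O(\rho)$. By counting dimensions, the space $\Lambda_s$ of stable fields is exactly $\{\delta y_\infty=0\}$. It is thus the graph $\delta y=A_s\,\delta\eta$, where
\[
A_s=-\e^2\mu(s)h_0^{-1}+O(\e^3),\qquad \p_sA_s=-\e^2\mu'(s)h_0^{-1}+O(\e^3).
\]
Since $\mu'<0$, we can fix $\e$ so small that $\zeta\cdot(\p_sA_s)\zeta>0$ for all $\zeta\neq0$, all $|s|\leq1$ and all data with $|\eta|\leq C_0$.

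\emph{Step 2: monotonicity.} Let $Q_s$ be the endomorphism of \S\ref{sec:index} for the $g_s$-ray with fixed data at $\rho=\e$. Since $g_s=g$ near $\rho=\e$, the identification of $(\delta y,\delta\eta)$ with $(Y,Y')$ at that point does not depend on $s$. It identifies two expressions for the symplectic form:
\[
\Omega(Z_1,Z_2)=\delta_1\eta\cdot\delta_2y-\delta_2\eta\cdot\delta_1y=\langle Y_1',Y_2\rangle-\langle Y_1,Y_2'\rangle .
\]
The space $\Lambda_s$ is Lagrangian. So for a smooth family $Z_s\in\Lambda_s$, the number $\Omega(\p_sZ_s,Z_s)$ at a given $s$ depends only on the vector $Z_s$. Compute it once with $(Y,Y')=(Y,-Q_sY)$ and $Y$ fixed, and once with $(\delta y,\delta\eta)=(A_s\zeta,\zeta)$ and $\zeta$ fixed. The result is
\[
\langle(\p_sQ_s)Y,Y\rangle=\zeta\cdot(\p_sA_s)\zeta>0\qquad\text{for }Y\neq0.
\]
Thus $Q_s$ is strictly increasing in $s$.

\emph{Step 3: the index form.} A $g_s$-geodesic meeting $M_0$ lies in $\{\rho\geq\e\}$ during an interval $[t_-,t_+]$, and there it coincides with a $g$-geodesic. Let $Q_s^\pm$ be the endomorphisms of its two outgoing rays, the one at $t_-$ being traversed backwards. Let $I^s$ be its index form, and set
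\[
J_s(Y)=\int_{t_-}^{t_+}\big(|Y'|^2-\langle R(t)Y,Y\rangle\big)\,dt+\sum_\pm\langle Q_s^\pm Y(t_\pm),Y(t_\pm)\rangle .
\]
Only the last sum depends on $s$. We have $I^s(Y)\geq J_s(Y)$, with equality exactly when $Y$ is stable on both rays. In particular $J_0\geq0$, because $g\in\cN$.

Let $s>0$ and suppose that $I^s(Y)\leq0$. Then
\[
0\geq I^s(Y)\geq J_s(Y)\geq J_0(Y)\geq0.
\]
By Step 2, $Y(t_\pm)=0$. Since $Y$ is stable on both rays, it vanishes outside $[t_-,t_+]$. Then $I^0(Y)=0$, so $Y$ is a $g$-Jacobi field that vanishes on an interval, and $Y=0$. Hence $g_s\in\cS$.

If $g\in\cB$, choose a geodesic and a field $Y\neq0$ with $I^0(Y)=0$. The geodesic meets $M_0$, and $Y$ is a Jacobi field that is stable on both rays. So $J_0(Y)=0$ and $Y(t_\pm)\neq0$. For $s<0$, Step 2 gives $J_s(Y)<0$. Extending $Y|_{[t_-,t_+]}$ by $g_s$-stable fields gives a field on which $I^s$ is negative.
\end{proof}

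\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Part (a) follows from Propositions \ref{prop:path} and \ref{prop:deform}.

For (b), take a closed coordinate ball $D\subset U$. Let $\psi\geq0$ be supported in the interior of $D$ and equal to $1$ on a $g$-ball of radius $\delta$ about a point $q$. If $e^{2L\psi}g\in\cN$, then a geodesic through $q$ is minimizing, so some two points of $\p D$ are at distance at least $2\delta e^L$. But the intrinsic diameter of $\p D$ does not depend on $L$. So $e^{2L\psi}g\notin\cN$ for large $L$, and Proposition \ref{prop:path} applies to the path $e^{2s\psi}g$, $0\leq s\leq L$.

For (c) we use a standard slow interpolation. Let $h_\tau$ be a smooth family of metrics on $\Sp^n$ that is the round metric for $\tau\leq1$ and a given metric $h$ for $\tau\geq2$. The metric $dt^2+\sinh^2(t)\,h_{t/L}$ is a smooth AH metric on the ball with conformal infinity $[h]$, and it is hyperbolic for $t\leq L$. For $t\geq L$, the level sets of $t$ have intrinsic curvature $O(e^{-2L})$, and their shape operators are $\Id+O(1/L)$ with first derivatives $O(1/L)$. By the Gauss, Codazzi and Riccati equations, the curvature tends uniformly to $-1$ as $L\to\infty$. For large $L$ the metric is therefore simple, and (b) applies.
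\end{proof}

\section{The Einstein Metrics}\label{sec:metrics}

\subsection{Dimension Four}

Let $\sigma_1,\sigma_2,\sigma_3$ be the standard invariant orthonormal coframe of the unit sphere $\Sp^3\subset\mathbb C^2$, with $\sigma_3$ dual to the Hopf field. For $0\leq w\leq4$ put
\[
F(u)=\frac{(u-1)(u^2+w)}{u},
\]
and let $u(t)$ solve $\ddot u=\frac12F'(u)$ with $u(0)=1$ and $\dot u(0)=0$. Then $u$ is even and $\dot u^2=F(u)$. In polar coordinates $(t,\zeta)\in(0,\infty)\times\Sp^3$ on $\R^4$, Pedersen's metrics \cite{Pe} can be written as
\begin{equation}\label{eq:ped}
g_w=dt^2+a^2(\sigma_1^2+\sigma_2^2)+b^2\sigma_3^2,\qquad a^2=\frac{4u(u-1)}{1+w},\quad b^2=\frac{4F(u)}{(1+w)^2}.
\end{equation}
Both $a^2$ and $b^2$ are smooth even functions of the form $t^2+O(t^4)$. So $g_w$ is smooth on $\R^4$, jointly with $w$. The metric $g_0$ is hyperbolic.

The curvature of these metrics is known (see \cite{CS}); we record it in our coordinates. In the orthonormal frame dual to $dt,a\sigma_1,a\sigma_2,b\sigma_3$, the coordinate planes have sectional curvatures
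\begin{gather*}
K_{03}=-\frac{\ddot b}{b}=-1+\frac w{u^3},\qquad K_{12}=\frac{4-\dot a^2}{a^2}-\frac{3b^2}{a^4}=-1+\frac w{u^3},\\
K_{01}=K_{02}=-\frac{\ddot a}{a}=-1-\frac w{2u^3},\qquad K_{13}=K_{23}=\frac{b^2}{a^4}-\frac{\dot a\dot b}{ab}=-1-\frac w{2u^3}.
\end{gather*}
Up to symmetries, the only other nonzero components are
\[
R_{0123}=R_{0231}=-\tfrac12R_{0312}=\pm\Big(\frac{b\dot a}{a^3}-\frac{\dot b}{a^2}\Big)=\pm\frac w{2u^3}.
\]
Thus $\Ric(g_w)=-3g_w$ and the curvature operator is $-\Id+W$. The Weyl operator $W$ vanishes on one of $\Lambda^\pm$ and has eigenvalues $wu^{-3}(2,-1,-1)$ on the other.

Let $(\mathring Wr)_{ij}=W_{ikjl}r^{kl}$ be the action of $W$ on symmetric $2$-tensors. It annihilates the metric. On the trace-free tensors, which form $\Lambda^+\otimes\Lambda^-$, its eigenvalues are the sums of an eigenvalue of $W^+$ and an eigenvalue of $W^-$. Hence
\begin{equation}\label{eq:weyl}
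\langle\mathring Wr,r\rangle\leq2wu^{-3}|r|^2 .
\end{equation}

To compactify, set $x=e^{-t}$ and $v=1/u$. Then
\[
\frac{dx}{x}=\frac{dv}{v\sqrt{(1-v)(1+wv^2)}},
\]
so $xu$ is a smooth positive function of $(x,w)$ for $0\leq x<1$. Hence $g_w=x^{-2}(dx^2+h_x)$, where $h_x$ is a family of metrics on $\Sp^3$ smooth in $(x,w)$ up to $x=0$. The Einstein equation forces $\p_xh_x=0$ at $x=0$ (see \eqref{eq:E} below). We can therefore write
\begin{equation}\label{eq:exp}
h_x=h_0+x^2h_2+x^3q_x,
\end{equation}
with $h_0$, $h_2$, $q_x$ smooth in all variables, including $w$.

\begin{lemma}\label{lem:conj}
The metric $g_4$ has interior conjugate points.
\end{lemma}

\begin{proof}
A complex line through the origin is the fixed set of a circle of isometries, so it is totally geodesic. Its Gauss curvature is $K=K_{03}=-1+4v^3$. Along a radial geodesic in this line consider $y=u^{-6/5}\in H^1(\R)$. From $\ddot y=Fy_{uu}+\frac12F'y_u$ we obtain
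\[
\frac{\ddot y+Ky}{y}=\frac{11-51v+264v^2-224v^3}{25}=\frac{(1-v)(11-40v+224v^2)}{25}.
\]
The quadratic factor has negative discriminant, so this is positive for $t\neq0$. The index form of $y$ times the unit normal in the line is therefore $-\int y(\ddot y+Ky)\,dt<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:einstein} for $n=3$]
The smooth AH Einstein metrics $g_w$ form a continuous path with $g_0\in\cS$ and $g_4\notin\cN$. By Proposition \ref{prop:path}, $g_w\in\cB$ for some $w\in(0,4)$.
\end{proof}

\subsection{Warped Products}

Now let $n\geq4$ and $m=n-3$. Realize $\Hy^m$ as the hemisphere $\{\theta\in\Sp^m:\theta_0>0\}$ with metric $\theta_0^{-2}g_{\Sp^m}$. The function $f=1/\theta_0$ is the hyperbolic cosine of the distance to the pole $o$. It satisfies $\nabla^2f=fg_{\Hy^m}$ and $|df|^2=f^2-1$. On $M=\Hy^m\times\R^4$ define
\[
G_w=g_{\Hy^m}+f^2g_w=\theta_0^{-2}(g_{\Sp^m}+g_w).
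\]
This is a classical way to produce Einstein metrics \cite[Chapter 9]{Be}. The curvature formulas for warped products show that the curvature operator of $G_w$ is $-\Id+f^{-2}W$, where $W$ acts on the $2$-forms of the fiber and is extended by zero. Hence $\Ric(G_w)=-nG_w$, and $G_0$ is hyperbolic. The fiber over $o$ is totally geodesic, so $G_4$ has interior conjugate points by Lemma \ref{lem:conj}.

The map $(\theta,t\zeta)\mapsto(\theta\sech t,\zeta\tanh t)$ identifies $M$ with an open hemisphere of $\Sp^{n+1}$. Let $\oM$ be its closure, and let $\Sigma=\{0\}\times\Sp^3\subset\p M$. Away from $\Sigma$, $\theta_0$ is a defining function, and $G_w$ is visibly a smooth AH metric there.

Near $\Sigma$ put $(\rho,z)=x\theta\in[0,\infty)\times\R^m$. Since $\theta\sech t=2(\rho,z)/(1+x^2)$, the variables $(\rho,z,\zeta)$ are smooth coordinates on $\oM$ near $\Sigma$. We extend $\rho$ from a neighborhood of $\Sigma$ to a global defining function. In these coordinates
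\begin{equation}\label{eq:G}
G_w=\rho^{-2}\big(d\rho^2+|dz|^2+h_x\big),\qquad x=\sqrt{\rho^2+|z|^2}.
\end{equation}
The derivatives of order $j$ of the term $x^3q_x$ in \eqref{eq:exp} are $O(x^{3-j})$. So $G_w$ is AH of class $C^{2,1}$, and $w\mapsto\rho^2G_w$ is continuous in $C^{2,1/2}(\oM)$. Proposition \ref{prop:path} already gives an Einstein metric in $\cB$, but its conformal infinity need not be smooth along $\Sigma$. We remove this defect next.

\section{Smoothing the Conformal Infinity}\label{sec:smooth}

Let $n\geq4$. We use the weighted H\"older spaces $C^{k,\beta}_\delta=\rho^\delta C^{k,\beta}$ of symmetric $2$-tensors from \cite{Lee}, whose norms are measured with the hyperbolic metric $G_0$. For an AH metric $g$ put $L_g=\Delta_L+2n$, where $\Delta_L$ is the Lichnerowicz Laplacian. We need two published results.

\begin{itemize}
\item[(L)] \cite[Theorem C and Proposition D]{Lee}. If $g$ is AH of class $C^{2,\beta}$, $0<\beta<1$, and $0<\delta<n$, then $L_g:C^{2,\beta}_\delta\to C^{0,\beta}_\delta$ is Fredholm of index zero, and its kernel is the $L^2$ kernel of $L_g$.
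\item[(R)] \cite[Theorem A]{CDLS}. If $g$ is Poincar\'e--Einstein of class $C^2$ and $\rho^2g|_{T\p M}$ is smooth, then a collar diffeomorphism puts $g$ in the form $\rho^{-2}(d\rho^2+k_\rho)$. Here $k_\rho$ is smooth up to $\rho=0$ if $n$ is odd, and is a smooth function of $(\rho,\rho^n\log\rho)$ if $n$ is even.
\end{itemize}

The proof of Theorem \ref{thm:einstein} rests on the following two propositions.

\begin{proposition}\label{prop:nondeg}
For $0\leq w\leq4$, the operator $L_{G_w}$ has trivial $L^2$ kernel.
\end{proposition}

\begin{proposition}\label{prop:approx}
For small $\e>0$ there are smooth AH metrics $G_{w,\e}$, with $\rho^2G_{w,\e}$ depending smoothly on $w\in[0,4]$, such that as $\e\to0$, uniformly in $w$,
\[
\rho^2(G_{w,\e}-G_w)\to0\ \text{ in }C^{2,1/2}(\oM),\qquad \Ric(G_{w,\e})+nG_{w,\e}\to0\ \text{ in }C^{0,1/2}_{5/2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:einstein} for $n\geq4$]
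Write $\hat g=G_{w,\e}$. As in \cite{GL}, we fix the gauge by considering
\[
\cE(g)=\Ric(g)+ng-\delta_g^*\omega,\qquad \omega_k=g_{kl}g^{ij}\big(\Gamma(g)^l_{ij}-\Gamma(\hat g)^l_{ij}\big),
\]
where $\delta_g^*$ is the symmetrized covariant derivative. Then
\[
\cE(\hat g+r)=\big(\Ric(\hat g)+n\hat g\big)+\tfrac12L_{\hat g}r+N(r).
\]
For small $r_1,r_2\in C^{2,1/2}_{5/2}$, the remainder satisfies $N(0)=0$ and
\[
\|N(r_1)-N(r_2)\|_{C^{0,1/2}_{5/2}}\leq C\big(\|r_1\|+\|r_2\|\big)\|r_1-r_2\| .
\]
The constant is independent of $(w,\e)$, because $\rho^2\hat g$ is bounded in $C^{2,1/2}(\oM)$.

By (L) and Proposition \ref{prop:nondeg}, each $L_{G_w}:C^{2,1/2}_{5/2}\to C^{0,1/2}_{5/2}$ is invertible. These operators depend continuously on $w\in[0,4]$, and $L_{\hat g}\to L_{G_w}$ in norm as $\e\to0$, uniformly in $w$. So the inverses $L_{\hat g}^{-1}$ exist and are uniformly bounded for small $\e$. By Proposition \ref{prop:approx} and the contraction principle, there are solutions $r_{w,\e}\in C^{2,1/2}_{5/2}$ of $\cE(\hat g+r)=0$. They are continuous in $w$ and tend to zero uniformly as $\e\to0$. Put $\widetilde G_{w,\e}=G_{w,\e}+r_{w,\e}$. This metric is smooth in $M$ by elliptic regularity.

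For $r\in C^{2,1/2}_{5/2}$ and $j\leq2$, the derivatives of order $j$ of $\rho^2r$ in coordinates on $\oM$ are bounded by $C\|r\|\rho^{5/2-j}$. So $w\mapsto\widetilde G_{w,\e}$ is a continuous path in $\cA$, it converges uniformly to the path $G_w$ as $\e\to0$, and its boundary metrics are the smooth boundary metrics of $G_{w,\e}$.

For small $\e$ the Ricci curvature of $\widetilde G_{w,\e}$ is thus negative. The contracted Bianchi identity applied to $\cE=0$ gives $\nabla^*\nabla\omega=\Ric(\omega)$. Since $|\omega|\to0$ at infinity, the maximum principle for $|\omega|^2$ gives $\omega=0$. Hence $\widetilde G_{w,\e}$ is Poincar\'e--Einstein.

Finally, $G_0\in\cS$ and $G_4\notin\cN$, and both conditions are open. So $\widetilde G_{0,\e}\in\cS$ and $\widetilde G_{4,\e}\notin\cN$ for small $\e$. By Proposition \ref{prop:path}, $\widetilde G_{w,\e}\in\cB$ for some $w$. The asserted boundary regularity follows from (R).
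\end{proof}

It remains to prove the two propositions. The stability of $\cosh$-warped products with closed fibers was studied by Kr\"oncke \cite{Kr}. For our noncompact fibers we use an explicit supersolution.

\begin{proof}[Proof of Proposition \ref{prop:nondeg}]
For the Einstein metric $G_w$ we have $L=\nabla^*\nabla-2\mathring R$, where $\mathring Rr=r-(\tr r)G_w+f^{-2}\mathring Wr$. By \eqref{eq:weyl} and Kato's inequality, every compactly supported $r$ satisfies
\begin{equation}\label{eq:kato}
\int\langle Lr,r\rangle\geq\int\Big(\big|d|r|\big|^2-\Big(2+\frac{4w}{u^3f^2}\Big)|r|^2\Big).
\end{equation}

Let $\Delta=d^*d$. The volume form of $g_w$ is a constant multiple of $u(u-1)\,du\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3$. So on functions of $u$,
\[
\Delta_{g_w}=-\frac1{u(u-1)}\,\p_u\,(u-1)^2(u^2+w)\,\p_u .
\]
This gives
\[
u^2\Delta_{g_w}u^{-2}=2+\frac{4w}{u^3}+\frac{2\big(u^2-w(u-1)\big)}{u^3}\geq2+\frac{4w}{u^3},
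\]
because $u^2-w(u-1)\geq(u-2)^2$ for $w\leq4$. Next, $\Delta_{G_w}f=-(n+1)f+4f^{-1}$ and $|df|^2=f^2-1$, so
\[
f^2\Delta_{G_w}f^{-2}=2(n-2)-2f^{-2}.
\]
The positive function $\varphi=(uf)^{-2}$ therefore satisfies
\[
\frac{\Delta_{G_w}\varphi}{\varphi}=f^2\Delta_{G_w}f^{-2}+f^{-2}u^2\Delta_{g_w}u^{-2}\geq2(n-2)+\frac{4w}{u^3f^2}.
\]

For compactly supported Lipschitz $\psi$ one has
\[
\int\Big(|d\psi|^2-\frac{\Delta\varphi}{\varphi}\psi^2\Big)=\int\varphi^2|d(\psi/\varphi)|^2\geq0 .
\]
Taking $\psi=|r|$ and using \eqref{eq:kato}, we obtain
\[
\int\langle Lr,r\rangle\geq2(n-3)\int|r|^2 .
\]
If $r\in L^2$ and $Lr=0$, apply this to $\chi_jr$, where $\chi_j\to1$ are compactly supported cutoffs with $\sup|d\chi_j|\to0$. The left side equals $\int|d\chi_j|^2|r|^2$, which tends to zero. Hence $r=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
For a metric $g=\rho^{-2}\og$ with $\og=d\rho^2+k_\rho$, the conformal change formula reads
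\begin{equation}\label{eq:E}
E:=\Ric(g)+ng=\Ric(\og)+\frac1{2\rho}\Big((n-1)\p_\rho k+(\tr_k\p_\rho k)\,\og\Big).
\end{equation}
If $k$ is smooth and even in $\rho$, with $k=k_0+\rho^2k_2+\cdots$, then $E$ is smooth up to $\rho=0$. Its normal and mixed components vanish there, and its tangential part there is $\Ric(k_0)+(n-2)k_2+(\tr k_2)k_0$. So $E|_{\rho=0}=0$ if and only if $k_2+P(k_0)=0$, where $P$ is the Schouten tensor (compare \cite{FG}).

Let $\chi$ be a smooth even function equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. We first cut off the singular term in \eqref{eq:G}, and then correct the coefficient of $\rho^2$. Near $\Sigma$ set
\begin{align*}
k^\e&=|dz|^2+h_0+x^2h_2+\big(1-\chi(x/\e)\big)x^3q_x,\\
T^\e&=\tfrac12\p_\rho^2k^\e\big|_{\rho=0}+P\big(k^\e|_{\rho=0}\big),\\
\tilde k^\e&=k^\e-\chi(\rho/\e)\rho^2T^\e .
\end{align*}
These tensors are smooth, and they are even in $\rho$. All estimates below are uniform in $w$ and $\e$.

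The tensor $k^\e$ is bounded in $C^3$, and its derivatives of order $j\geq3$ are $O(\e^{3-j})$. So the derivatives of $T^\e$ of order $j\geq1$ are $O(\e^{1-j})$. Moreover $T^\e=0$ for $|z|\geq2\e$, since there $k^\e$ comes from the Einstein metric $G_w$. Hence $T^\e=O(\e)$. It follows that $\tilde k^\e$ is bounded in $C^3$ and equals $|dz|^2+h_x$ for $x\geq3\e$.

Define $G_{w,\e}=\rho^{-2}(d\rho^2+\tilde k^\e)$ near $\Sigma$, and $G_{w,\e}=G_w$ elsewhere. The difference $\rho^2(G_{w,\e}-G_w)$ is bounded in $C^{2,1}$ and supported in $\{x\leq3\e\}$. Its $C^{2,1/2}$ norm is therefore $O(\e^{1/2})$.

Since $\rho^{-1}\p_\rho\tilde k^\e=\int_0^1(\p_\rho^2\tilde k^\e)(s\rho)\,ds$, formula \eqref{eq:E} shows that the tensor $E$ of $G_{w,\e}$ is bounded in $C^1(\oM)$. By the choice of $T^\e$ it vanishes at $\rho=0$. In the intrinsic norm this gives $|E|+|\nabla E|\leq C\rho^3$. As $E$ is supported in $\{\rho\leq3\e\}$, its norm in $C^{0,1/2}_{5/2}$ is $O(\e^{1/2})$.
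\end{proof}

\section{An Open Set of Geodesics with Conjugate Endpoints}\label{sec:lens}

We prescribe the angle swept out by each geodesic and recover the metric by Abel inversion. This is the classical method behind the Herglotz formula and the Luneburg lens.

\begin{proof}[Proof of Theorem \ref{thm:lens}]
Choose a smooth function $p\geq0$ on $[0,\infty)$ which equals $2/(1+\beta^2)$ near $\beta=0$, vanishes for $\beta\geq L$, and has integral $\pi$. For $a>0$ set
\[
\lambda(a)=\frac1\pi\int_0^{1/a}\frac{p(\beta)\,d\beta}{\sqrt{1-a^2\beta^2}}=\frac1{\pi a}\int_0^{\pi/2}p\Big(\frac{\sin\vartheta}{a}\Big)\,d\vartheta .
\]
The second expression shows that $\lambda$ is smooth and positive, and that $\lambda=(1+a^2)^{-1/2}$ for large $a$. The first shows that for $a<1/L$ it is a smooth function of $a^2$ with $\lambda(0)=1$. So
\[
g=\lambda(a)^2da^2+a^2g_{\Sp^n}
\]
is a smooth metric on $\R^{n+1}$, where $a$ is the Euclidean radius. It agrees with the hyperbolic metric outside a compact set.

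Each geodesic lies in a plane through the origin, on which we use polar coordinates $(a,\theta)$. Let $c=a^2\dot\theta$ be its Clairaut constant, and assume first that $c>0$. Then $a$ has minimum $c$, which we place at $t=0$, $\theta=0$, and $a\to\infty$ at both ends. For $t>0$,
\begin{equation}\label{eq:theta}
\theta=\frac{\Theta(c)}2-\int_a^\infty\frac{c\lambda(\alpha)\,d\alpha}{\alpha\sqrt{\alpha^2-c^2}},\qquad \Theta(c)=2\int_c^\infty\frac{c\lambda(\alpha)\,d\alpha}{\alpha\sqrt{\alpha^2-c^2}} .
\end{equation}
Insert the definition of $\lambda$, exchange the integrals, and use
\[
\int_c^{1/\beta}\frac{c\,d\alpha}{\alpha\sqrt{\alpha^2-c^2}\sqrt{1-\alpha^2\beta^2}}=\frac\pi2 .
\]
This gives $\Theta(c)=\int_0^{1/c}p(\beta)\,d\beta$. Thus $\Theta\leq\pi$, with equality for $c\leq1/L$.

As in \cite[\S2.3]{EG}, the normal Jacobi equation splits in a parallel frame. There is one scalar equation for the direction tangent to the plane, and there are $n-1$ copies of another for the directions orthogonal to it. We exhibit a positive solution of each.

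An infinitesimal rotation out of the plane gives the solution $a\cos\theta$ of the second equation. It is positive because $|\theta|<\Theta/2\leq\pi/2$. If $c\leq1/L$, then $\pi/2-|\theta|=O(a^{-2})$ by \eqref{eq:theta}, so this solution tends to zero at both ends.

Varying $c$ gives an even solution $U$ of the first equation with $U(0)=\lambda(c)$. The component of $\p_\theta$ normal to the geodesic has length $\sqrt{a^2-c^2}$. Differentiating \eqref{eq:theta} in $c$ at fixed $a$, we find for $t\neq0$
\[
U=\sqrt{a^2-c^2}\,\Big(\frac{p(1/c)}{2c^2}+\int_a^\infty\frac{\alpha\lambda(\alpha)\,d\alpha}{(\alpha^2-c^2)^{3/2}}\Big)>0 .
\]
If $c\leq1/L$, then $p(1/c)=0$, so $U=O(1/a)$ also tends to zero at both ends.

Along a radial geodesic all $n$ scalar equations coincide. Letting $c\to0$ in $U$ gives the even solution $a\int_a^\infty\alpha^{-2}\lambda(\alpha)\,d\alpha$, which is again positive and tends to zero at both ends.

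By Sturm's separation theorem, $g$ has no interior conjugate points, and it is non-trapping. Every geodesic that meets $\{a<1/L\}$ has antipodal endpoints and carries $n$ independent Jacobi fields tending to zero at both ends.
\end{proof}

\end{document}
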